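# A short proof of Reiterman's theorem for monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Chen, Milius and Urbat proved that a class of finite algebras for a monad $T$ is a pseudovariety if and only if it is presented by equations over the profinite monad $\widehat T$. We give a direct proof of their theorem, with the same definitions and in full generality. It takes about two pages and uses nothing about $\widehat T$ beyond its definition. It also shows that their compactness hypothesis can be dropped if equations are taken over free algebras on projective objects of the base category.

## 1. Introduction

### Previous results

Reiterman [12] proved that the classes of finite algebras closed under finite products, subalgebras and quotients are exactly those defined by profinite equations. Other treatments are due to Banaschewski [3] and Jarzembski [8]. Pin and Weil [11] extended the theorem to first-order structures.

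Chen, Adámek, Milius and Urbat [7] introduced the profinite monad and proved the theorem, by topological methods, for monads on varieties of possibly ordered algebras. Blumensath [6] and Birkmann, Milius and Urbat [5] proved versions in other concrete settings. Salamanca [13] and Milius and Urbat [10] proved abstract variety theorems in which an equation is a family of quotients rather than a single profinite quotient.

Our subject is the Generalized Reiterman Theorem for Monads of Adámek, Chen, Milius and Urbat [1, Theorem 4.20], which holds over an abstract base category. To my knowledge, theirs is the only previous proof in this generality. It relies on the following intermediate results, numbered as in the arXiv version:

1. a variety theorem for pseudoequations, and from it a Reiterman theorem without monads (3.8, 3.23);
2. a factorization system on the pro-completion (3.17);
3. preservation of cofiltered limits and of quotients by $\widehat T$ (4.8, 4.12);
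4. a monad morphism from $T$ to $\widehat T$, and from it an isomorphism between the categories of finite $T$-algebras and finite $\widehat T$-algebras (4.15, 4.16);
5. a full embedding of the pro-completion of the finite $T$-algebras into the $\widehat T$-algebras (4.17).

### What is new

We prove the theorem without establishing or using these five results. Two observations make this possible.

* **A factorization in the base category is enough.** Most of items 3–5 serve to factor a homomorphism out of a limit of finite algebras through a finite stage *as a homomorphism*. We factor only its underlying morphism. The result is a morphism between two quotients of a free $T$-algebra that commutes with the quotient maps, and such a morphism is automatically a quotient homomorphism.
* **The required equation is visibly a limit of finite quotients.** One indexes it by pairs consisting of a finite quotient of the free algebra and a further quotient lying in the pseudovariety. No theory of quotients of pro-objects is needed.

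The equation itself is the classical one: the canonical map from a free profinite algebra to the free pro-$\mathcal V$ algebra, which appears for monads in [7]. The overall pattern is that of Birkhoff's theorem in the form given by Banaschewski and Herrlich [4]. The contribution here is the direct verification. It also yields the equivalence (a)⇔(b) below under weaker hypotheses than those of [1].

## 2. Definitions and statement

### The setting

Categories are locally small. Let $\mathcal D$ be a finitely complete category with a proper factorization system $(\mathcal E,\mathcal M)$. Thus the morphisms in $\mathcal E$, called *quotients*, are epic, and those in $\mathcal M$, called *subobjects*, are monic. An object $X$ is *projective* if $\mathcal D(X,-)$ sends quotients to surjections. We fix:

* an essentially small full subcategory $\mathcal D_f$ of *finite* objects, closed under finite limits and subobjects;
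* a class $\mathcal X$ of projective objects such that every finite object is a quotient of a member of $\mathcal X$;
* a monad $T$ on $\mathcal D$ with $T\mathcal E\subseteq\mathcal E$.

Let $\mathcal E_f$ be the class of quotients between finite objects. In [1] the following is also assumed, and its second part is expressed by calling the factorization system *profinite*.

> **(C)** $\mathcal D$ is complete, and every cofiltered limit of members of $\mathcal E_f$ in the arrow category $\mathcal D^\to$ lies in $\mathcal E$.

A *finite algebra* is a $T$-algebra whose carrier is finite. We use the same letter for an algebra and its carrier, and $TX$ denotes the free algebra on $X$. A *pseudovariety* is a class of finite algebras closed under finite products, subalgebras and finite quotient algebras. Subalgebras and quotient algebras are given by homomorphisms in $\mathcal M$ and $\mathcal E$, respectively.

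### The pro-completion

Let $\widehat{\mathcal D}=\operatorname{Pro}\mathcal D_f$. We use its standard model, the opposite of the category of finite-limit-preserving functors $\mathcal D_f\to\mathbf{Set}$. This category is complete and contains $\mathcal D_f$ as a full subcategory via the Yoneda embedding (dual of [2, Theorem 1.46]).

By the Yoneda lemma, $\widehat{\mathcal D}(Y,Z)=Y(Z)$ for finite $Z$. Filtered colimits of finite-limit-preserving functors are computed pointwise. This gives three standard facts.

* **(P1)** The embedding $\mathcal D_f\to\widehat{\mathcal D}$ preserves finite limits, and hence monomorphisms.
* **(P2)** If $Y=\lim Y_i$ is a cofiltered limit in $\widehat{\mathcal D}$ and $Z$ is finite, then $\widehat{\mathcal D}(Y,Z)=\operatorname{colim}\widehat{\mathcal D}(Y_i,Z)$.
* **(P3)** For $X\in\mathcal D$, the restriction of $\mathcal D(X,-)$ to $\mathcal D_f$ is an object $\widehat X$ of $\widehat{\mathcal D}$, and $\widehat{\mathcal D}(\widehat X,Z)\cong\mathcal D(X,Z)$ naturally in finite $Z$.

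Let $\widehat{\mathcal E}$ be the class of cofiltered limits in $\widehat{\mathcal D}^{\to}$ of members of $\mathcal E_f$. It contains $\mathcal E_f$.

### The profinite monad

The *profinite monad* $\widehat T$ is the codensity monad of the forgetful functor from finite algebras to $\widehat{\mathcal D}$. Explicitly,
$$\widehat TY=\lim_{a\colon Y\to A}A ,$$
where $A$ ranges over finite algebras, $a$ ranges over morphisms of $\widehat{\mathcal D}$, and the connecting maps are the homomorphisms under $Y$. In terms of the projections $\pi_a\colon\widehat TY\to A$, the monad structure is defined by
$$\pi_a\circ\widehat Tf=\pi_{af},\qquad \pi_a\circ\widehat\eta=a,\qquad \pi_a\circ\widehat\mu=\pi_{\mathrm{id}_A}\circ\widehat T\pi_a .$$

The last two formulas say that $A^+=(A,\pi_{\mathrm{id}_A})$ is a $\widehat T$-algebra and that $\pi_a\colon \widehat TY\to A^+$ is the homomorphism extending $a$. A homomorphism $g\colon A\to B$ of finite algebras is also a homomorphism $A^+\to B^+$, since $g\circ\pi_{\mathrm{id}_A}=\pi_g=\pi_{\mathrm{id}_B}\circ\widehat Tg$.

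For $X\in\mathcal D$, let $F_X$ be the free $\widehat T$-algebra on $\widehat X$. Freeness and (P3) give bijections, natural in the finite algebra $A$:
$$\operatorname{Hom}_T(TX,A)\cong\mathcal D(X,A)\cong\widehat{\mathcal D}(\widehat X,A)\cong\operatorname{Hom}_{\widehat T}(F_X,A^+).\tag{1}$$
We write the composite as $h\mapsto\bar h$. Naturality means that $\overline{gh}=g\bar h$ for every homomorphism $g$ of finite algebras. The definition of $\widehat T\widehat X$ now reads
$$F_X=\lim_{h\colon TX\to A}A\quad\text{in }\widehat{\mathcal D},\text{ with projections }\bar h,\tag{2}$$
where $h$ ranges over the homomorphisms into finite algebras.

### The theorem

A finite algebra $A$ *satisfies* a $\widehat T$-homomorphism $e\colon P\to Q$ if every homomorphism $P\to A^+$ has the form $ke$ for a homomorphism $k\colon Q\to A^+$. A class of such homomorphisms $e$ *presents* the class of finite algebras satisfying all of them.

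A *$\widehat T$-equation* is a $\widehat T$-homomorphism in $\widehat{\mathcal E}$ whose domain is projective with respect to all $\widehat T$-homomorphisms in $\widehat{\mathcal E}$. This is [1, Definition 4.19].

**Theorem.** *For a class $\mathcal V$ of finite algebras, the following are equivalent:*

* **(a)** *$\mathcal V$ is a pseudovariety.*
* **(b)** *$\mathcal V$ is presented by $\widehat T$-homomorphisms $F_X\to Q$ in $\widehat{\mathcal E}$ with $X\in\mathcal X$.*

*If* (C) *holds, they are also equivalent to:*

* **(c)** *$\mathcal V$ is presented by $\widehat T$-equations.*

Taking $\mathcal X$ to be the class of all projective objects, (a)⇔(c) is [1, Theorem 4.20].

## 3. Proof

We first recall some elementary facts, with their proofs.

**Lemma.**

1. *In $\mathcal D$, if $gf\in\mathcal E$ then $g\in\mathcal E$.*
2. *Every $T$-homomorphism factors as a homomorphism in $\mathcal E$ followed by one in $\mathcal M$.*
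3. *Let $A,B,C$ be algebras for any monad $S$, and let $f\colon A\to B$ and $g\colon B\to C$ be morphisms of the base category such that $gf$ is a homomorphism. If $g$ is monic and a homomorphism, then $f$ is a homomorphism. If $f$ is a homomorphism and $Sf$ is epic, then $g$ is a homomorphism.*

*Proof.* 1. Factor $g=mq$ with $q\in\mathcal E$ and $m\in\mathcal M$. The square $\mathrm{id}\circ(gf)=m\circ(qf)$ has a diagonal, which is a right inverse of the monomorphism $m$. So $m$ is invertible.

2. Factor a homomorphism $(A,\alpha)\to(B,\beta)$ as $mq$ in $\mathcal D$. Since $Tq\in\mathcal E$, there is a diagonal $\gamma$ with $\gamma\circ Tq=q\alpha$ and $m\gamma=\beta\circ Tm$. The algebra laws for $\gamma$ follow from those for $\beta$ by cancelling $m$.

3. Let $\alpha,\beta,\gamma$ be the structure maps. In the first case, cancel $g$ from $gf\alpha=\gamma\circ Sg\circ Sf=g\beta\circ Sf$. In the second, cancel $Sf$ from $g\beta\circ Sf=gf\alpha=\gamma\circ Sg\circ Sf$. ∎

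### 3.1. Each of (b) and (c) implies (a)

An intersection of pseudovarieties is a pseudovariety. So it suffices to consider the finite algebras satisfying a single $e\colon P\to Q$ of the kind in (b) or (c).

*Finite products.* The functor $A\mapsto A^+$ preserves finite products, by (P1) and because limits of algebras are computed on carriers. A homomorphism into a product factors through $e$ if each of its components does.

*Quotients.* Let $B\to A$ be a quotient homomorphism of finite algebras, where $B$ satisfies $e$. Every homomorphism $P\to A^+$ lifts to $B^+$. In case (b) this follows from (1) and the projectivity of $X$; in case (c), from $\mathcal E_f\subseteq\widehat{\mathcal E}$. The lift factors through $e$, hence so does the given homomorphism.

*Subalgebras.* Let $m\colon A\to B$ be a subalgebra, where $B$ satisfies $e$, and let $h\colon P\to A^+$ be a homomorphism. Then $mh=ke$ for some homomorphism $k\colon Q\to B^+$. Write $e$ as a cofiltered limit of morphisms $e_i\colon P_i\to Q_i$ in $\mathcal E_f$. Unique diagonal fill-in says that the maps
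$$\mathcal D(Q_i,A)\longrightarrow \mathcal D(P_i,A)\times_{\mathcal D(P_i,B)}\mathcal D(Q_i,B),\qquad d\mapsto(de_i,\,md),$$
are bijective. Take the colimit over $i$. Filtered colimits of sets commute with pullbacks, so (P2) gives $d\colon Q\to A$ in $\widehat{\mathcal D}$ with $de=h$ and $md=k$. Since $m$ is monic in $\widehat{\mathcal D}$ by (P1), part 3 of the Lemma shows that $d$ is a homomorphism $Q\to A^+$.

### 3.2. (a) implies (b)

Let $\mathcal V$ be a pseudovariety and fix $X\in\mathcal X$. Let $I$ be the set of finite quotient algebras $q\colon TX\to A_q$, taken up to isomorphism, and put
$$J=\{r\in I: A_r\in\mathcal V\}.$$

Write $r\le q$ if $r=c_{qr}\circ q$ for some morphism $c_{qr}\colon A_q\to A_r$ **of $\mathcal D$**. This morphism is unique because $q$ is epic. It is automatically a quotient homomorphism, by parts 1 and 3 of the Lemma, because $Tq$ is epic. In particular, $J$ is downward closed in $I$.

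Both $I$ and $J$ are directed. Indeed, given $q_1,\dots,q_n\in I$ with $n\ge0$, the quotient part of $\langle q_1,\dots,q_n\rangle\colon TX\to\prod_k A_{q_k}$ is an upper bound, and it lies in $J$ if all the $q_k$ do.

The limit (2) can be restricted to $I$. To see this, factor a homomorphism $h\colon TX\to A$ as $mq$ with $q\in I$ and $m\in\mathcal M$. For any factorization $h=gs$ with $s\in I$, diagonal fill-in gives $q\le s$ and $g=mc_{sq}$. So $(q,m)$ is terminal among the factorizations of $h$ through members of $I$. Hence $I$ indexes an initial subdiagram (dual of [9, §IX.3]), and
$$F_X=\lim_{q\in I}A_q\quad\text{in }\widehat{\mathcal D},\text{ with projections }\bar q.\tag{3}$$

Now form the $\widehat T$-algebra $Q=\lim_{r\in J}A_r^+$, with projections $p_r$. Its carrier is the corresponding limit in $\widehat{\mathcal D}$. Define the homomorphism
$$e_X\colon F_X\to Q\qquad\text{by}\qquad p_r\circ e_X=\bar r\quad(r\in J).$$

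**Step 1: $e_X$ lies in $\widehat{\mathcal E}$.** The set $L=\{(q,r)\in I\times J: r\le q\}$ is cofinal in $I\times J$, because $I$ is directed. So $L$ is directed, and its projections to $I$ and $J$ are cofinal. The morphisms $c_{qr}\in\mathcal E_f$ with $(q,r)\in L$ therefore form a cofiltered diagram of arrows whose limit has domain $F_X$, by (3), and codomain $Q$. This limit is $e_X$, since $p_re_X=\bar r=c_{qr}\bar q$.

**Step 2: every $A\in\mathcal V$ satisfies $e_X$.** By (1), each homomorphism $F_X\to A^+$ is $\bar h$ for some $h\colon TX\to A$. Factor $h=mr$ through its image. Then $r\in J$, because $\mathcal V$ is closed under subalgebras, and $\bar h=m\bar r=(mp_r)e_X$.

**Step 3: if $q\in I$ and $A_q$ satisfies $e_X$, then $q\in J$.** Write $\bar q=ke_X$. By (P2) for the limit $Q$, we have $k=gp_r$ for some $r\in J$ and some morphism $g\colon A_r\to A_q$ of $\mathcal D$. Thus $\bar q=g\bar r$. By (P2) for the limit (3), this equality already holds at some stage $s\ge q,r$ of $I$:
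$$c_{sq}=g\circ c_{sr}.$$
Precomposing with $s$ gives $q=gr$. Hence $q\le r$, and so $q\in J$.

Finally, every finite algebra $A$ admits a quotient $X\to A$ in $\mathcal D$ with $X\in\mathcal X$. Its homomorphic extension $TX\to A$ is a quotient by part 1 of the Lemma. By Step 3, if $A$ satisfies this $e_X$ then $A\in\mathcal V$. Together with Steps 1 and 2, this shows that the homomorphisms $e_X$, for $X\in\mathcal X$, present $\mathcal V$ as required in (b).

### 3.3. Under (C), (b) implies (c)

It suffices to show that $F_X$, for $X\in\mathcal X$, is projective with respect to every $\widehat T$-homomorphism $u\in\widehat{\mathcal E}$. Write $u=\lim u_i$ as a cofiltered limit in $\widehat{\mathcal D}^\to$ with $u_i\in\mathcal E_f$. Let $u'$ be the limit of the same diagram in $\mathcal D^\to$. By (C), $u'\in\mathcal E$. Freeness and (P3) give isomorphisms in $\mathbf{Set}^\to$:
$$\operatorname{Hom}_{\widehat T}(F_X,u)\cong\widehat{\mathcal D}(\widehat X,u)\cong\lim\widehat{\mathcal D}(\widehat X,u_i)\cong\lim\mathcal D(X,u_i)\cong\mathcal D(X,u').$$
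The last map is surjective because $X$ is projective. This completes the proof of the Theorem. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### 4.1. The theorem without monads

Every pro-object is the canonical limit of its morphisms to finite objects. So $T=\mathrm{Id}$ gives $\widehat T\cong\mathrm{Id}$, and (a)⇔(c) becomes [1, Theorem 3.23].

### 4.2. A setting where (C) fails

Let $\mathcal D=\mathbf{Set}$ and let the "finite" objects be the countable sets. The surjections $\{n,n+1,\dots\}\to1$ have the non-surjective limit $\emptyset\to1$, so (C) fails. The equivalence (a)⇔(b) still describes, for every monad on $\mathbf{Set}$, the classes of countable algebras closed under finite products, subalgebras and quotients.

### 4.3. Equations and inequations between profinite terms

The concrete versions of the theorem follow from the poset $J$ of §3.2 and the classical compactness argument (compare [11, 12]).

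Let $\Sigma$ be a finitary first-order signature with finitely many sorts and finitely many relation symbols. Count equality on each sort among the relation symbols. Let $\mathcal D$ be a full reflective subcategory of the $\Sigma$-structures, closed under (surjection, embedding)-factorizations. Let $\mathcal D_f$ consist of its finite structures and $\mathcal X$ of its free objects on finite sorted sets. Let $T$ preserve surjections.

A *profinite term* over $X\in\mathcal X$ is a point of $F_X$. By (2), this means a family $t=(t_h)$ of elements $t_h\in A$ of a fixed sort, indexed by the homomorphisms $h\colon TX\to A$ into finite algebras, such that $t_{gh}=g(t_h)$ for all homomorphisms $g$. For a relation symbol $R$ and a tuple $\mathbf t$ of profinite terms over $X$ of the appropriate sorts, $A$ *satisfies* $R(\mathbf t)$ if $\mathbf t_h\in R_A$ for all $h\colon TX\to A$.

**Proposition.** *A class of finite algebras is a pseudovariety if and only if it is defined by formulas $R(\mathbf t)$.*

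*Proof.* Satisfaction passes to finite products and subalgebras because $t_{gh}=g(t_h)$. It passes to quotients because, in addition, $X$ is projective.

Conversely, let $\mathcal V$ be a pseudovariety, and let the finite algebra $A$ satisfy all formulas that hold throughout $\mathcal V$. Choose a quotient homomorphism $q\colon TX\to A$ with $X\in\mathcal X$, and define $J$ as in §3.2. The profinite terms of each sort form a compact space, being a limit of finite discrete spaces.

For a fixed $R$, consider the closed sets
$$C_r=\{\mathbf t:\ \mathbf t_r\in R_{A_r},\ \mathbf t_q\notin R_A\}\qquad(r\in J).$$
They decrease as $r$ increases. Every homomorphism from $TX$ to a member of $\mathcal V$ factors through some $r\in J$. So a tuple lying in all the $C_r$ would give a formula true in $\mathcal V$ and false in $A$. By compactness, some $C_r$ is empty. Since $J$ is directed, one $r$ works for all of the finitely many $R$.

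Each $w\in TX$ gives a profinite term $(h(w))_h$. Hence $r(\mathbf w)\in R_{A_r}$ implies $q(\mathbf w)\in R_A$, for all tuples $\mathbf w$ in $TX$ and all $R$, including equality. Since $r$ is surjective, $q=gr$ for a $\Sigma$-homomorphism $g$. Thus $q\le r$, and $A\in\mathcal V$. ∎

With equality as the only relation, this is [1, Theorem 5.14]. For ordered algebras, where an equation amounts to two inequations, it is [1, Theorem 6.6].

### 4.4. The codomains cannot in general be finite

Remark 4.21 of [1] adds to the theorem that the presenting equations can be chosen of the form $F_X\to Q$ with $X\in\mathcal X$ and with $Q$ finite. The assertion about domains is our (b). The assertion that $Q$ can be finite does not hold in general.

Take the free monoid monad on $\mathbf{Set}$, with the usual finite sets, and let $\mathcal V$ be the finite commutative monoids. Suppose that $e\colon F_X\to Q$ lies in $\widehat{\mathcal E}$, has finite codomain, and is satisfied by all of $\mathcal V$. If $X\neq\emptyset$, there is a surjective homomorphism $F_X\to(\mathbb Z/n)^+$ for every $n\ge1$. It factors through $Q$, which is impossible for $n>|Q|$. So $X=\emptyset$. Then $F_X$ is a single point, $e$ is an isomorphism, and every finite monoid satisfies $e$. Such equations therefore cannot present $\mathcal V$.

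What §3.2 shows is that $Q$ can always be chosen to be a cofiltered limit of members of $\mathcal V$.
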